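# Polyomino ideals: hardness of primality, universality, and the switching rook theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the zig-zag walk conjecture, which proposed a classification of the prime polyomino ideals, and we prove that deciding primality of a polyomino ideal is coNP-hard. We show that arbitrary systems of binomial equations with generic coefficients occur in localizations of polyomino rings. Consequently polyomino ideals can be non-radical, their height can be arbitrarily far below the number of cells, and the switching rook conjecture fails for general polyominoes. We prove the switching rook conjecture in its original form, for all simple polyominoes.

## 1. Introduction

Let $K$ be any field. Let $P$ be a finite collection of cells (unit lattice squares), with vertex set $V(P)$ and with $|P|$ cells. An *inner rectangle* is a nondegenerate lattice rectangle all of whose cells belong to $P$. Qureshi [Q] introduced the ideal
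$$I_P=(x_ax_b-x_cx_d)\subset K[x_p:p\in V(P)],$$
where $\{a,b\}$ and $\{c,d\}$ are the two pairs of opposite corners of an inner rectangle. The quotient ring is denoted $K[P]$.

The collection $P$ is a *polyomino* if it is connected through common edges, and *weakly connected* if it is connected through common vertices. It is *simple* if the cells outside $P$ are connected through common edges.

### Previous results

Three problems originating in [Q] have guided the subject; see the survey [NQ].

**Primality.** Simple polyominoes have prime ideals [HM, QSS]. Mascia, Rinaldo and Romeo [MRR] showed that a *zig-zag walk* (defined in §3) obstructs primality, and conjectured that it is the only obstruction. They proved this for grid polyominoes and for polyominoes with at most 14 cells. It is also known for closed paths [CN] and for further classes, most recently in [WG, L].

**Height and singularities.** One has $\operatorname{ht}I_P\le |P|$, with equality when $I_P$ is unmixed [HHM]. This leaves the question whether equality always holds. Radicality, normality and Cohen–Macaulayness have been proved for special classes [NQ].

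**Hilbert series.** A *row* or *column* of $P$ is a maximal horizontal or vertical strip of cells. A *rook placement* is a set of cells, no two in the same row or column. A *switch of rooks* moves two rooks from opposite corner cells of an inner rectangle to its other two corner cells. Let $\tilde r_k$ be the number of placements of $k$ rooks up to such switches, and put $\tilde r_P(t)=\sum_k\tilde r_kt^k$.

Qureshi, Rinaldo and Romeo [QRR] conjectured that $\tilde r_P$ is the $h$-polynomial of $K[P]$ for every simple polyomino. This is known for simple thin polyominoes [RR], for parallelogram polyominoes [QRR], and for convex polyominoes satisfying a Gröbner basis condition [NQR1]. The conjecture was later extended to all polyominoes and collections of cells [JN, NQR1].

### New results

**Theorem A.** There is a polyomino with 40 cells that has no zig-zag walk and whose ideal is not prime.

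**Theorem B.** Deciding whether $I_P$ is prime, for a polyomino $P$ given by its list of cells, is coNP-hard.

Thus, unless $\mathrm P=\mathrm{NP}$, no classification of prime polyominoes can be checked in polynomial time. We do not claim that the problem lies in coNP.

The next theorem is a form of "Murphy's law" in the spirit of [V].

**Theorem C.** Let $a_1,b_1,\dots,a_m,b_m\in\mathbb N^n\setminus\{0\}$, and let
$$R=K[t_1,\dots,t_n,q_1^{\pm1},\dots,q_m^{\pm1}]\big/\big(t^{a_i}-q_it^{b_i}:1\le i\le m\big).$$
There is a polyomino $P$ such that inverting some of the variables of $K[P]$ gives a Laurent polynomial ring over $R$. Each $t_j$ corresponds to a unit multiple of a variable of $K[P]$.

We deduce that $K[P]$ can have nilpotents of any order, and that $|P|-\operatorname{ht}I_P$ is unbounded. The second fact refutes the extended switching rook conjecture; §4 gives an explicit counterexample with 38 cells. We also construct a polyomino ring that is a non-normal domain.

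The original switching rook conjecture, however, is true.

**Theorem D.** For every simple polyomino $P$, the Hilbert series of $K[P]$ is
$$\frac{\tilde r_P(t)}{(1-t)^{|V(P)|-|P|}}.$$
Hence $\operatorname{reg}K[P]$ is the maximum size of a rook placement, and $K[P]$ is Gorenstein if and only if $\tilde r_P$ is palindromic.

Palindromicity of $\tilde r_P$ is studied combinatorially in [NQR2]. None of our proofs uses computer calculation.

## 2. Conventions

The cell $(i,j)$ is $[i,i+1]\times[j,j+1]$. A *line* of $P$ is a maximal horizontal or vertical segment made of edges of cells of $P$. Put $d(P)=|V(P)|-|P|$. We use two known facts.

**(F1)** Inverting all variables turns $K[P]$ into a Laurent polynomial ring in $d(P)$ variables. Indeed, the minor of each cell eliminates the lower left corner of that cell, and the other minors then vanish [Q, §3]. We call the corresponding open subset of $\operatorname{Spec}K[P]$ *the torus*.

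**(F2)** Let $G(P)$ be the bipartite graph whose vertices are the vertical and horizontal lines of $P$, two lines being adjacent when they meet. Its edges correspond to $V(P)$. If $P$ is a simple polyomino, then $K[P]$ is the edge ring of $G(P)$, via $x_p\mapsto\sigma_v\tau_h$ for $p=v\cap h$. It is a normal Cohen–Macaulay domain [QSS, Theorem 2.2 and Corollary 2.3].

A *move* replaces a factor $x_ax_b$ of a monomial by $x_cx_d$, where $x_ax_b-x_cx_d$ is an inner minor up to sign. The classes of monomials under moves form a $K$-basis of $K[P]$.

## 3. The zig-zag walk conjecture is false

A *zig-zag walk* [MRR] is a cyclic sequence of distinct inner rectangles $I_1,\dots,I_\ell$, where $I_i$ has opposite corners $v_i,z_i$ and opposite corners $u_i,v_{i+1}$, such that:

- **(Z1)** $I_i\cap I_{i+1}=\{v_{i+1}\}$, with indices modulo $\ell$;
- **(Z2)** $v_i$ and $v_{i+1}$ lie on a common line;
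- **(Z3)** for $i\ne j$, no inner rectangle contains both $z_i$ and $z_j$.

Our example has no such walk even if (Z3) is weakened to

- **(Z3′)** no two of the $z_i$ are opposite corners of an inner rectangle.

Let $P$ be the following polyomino. Its cells are marked `#`.

```
4   .  #  #  #  #  .  .  .  .  #  #  #  #  .
3   #  #  .  .  .  #  #  #  #  .  .  .  #  #
2   #  .  .  .  .  #  #  .  #  .  .  .  .  #
1   #  #  .  #  #  #  #  .  #  #  #  .  #  #
0   .  #  #  #  .  .  #  #  .  .  #  #  #  .
    0  1  2  3  4  5  6  7  8  9 10 11 12 13
```

Let $\Gamma$ be the boundary of $[1,13]\times[1,4]$.

### The ideal is not prime

Go around $\Gamma$ through the points $v_1,\dots,v_{10}$ given by
$$(1,1),(1,4),(5,4),(9,4),(13,4),(13,1),(10,1),(8,1),(6,1),(4,1).$$
Each segment $v_iv_{i+1}$ is a side of a unique inner rectangle of thickness one. Let $z_i$ and $u_i$ be its corners opposite to $v_i$ and $v_{i+1}$ respectively. The relations $x_{v_i}x_{z_i}=x_{v_{i+1}}x_{u_i}$ telescope to
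$$x_{v_1}f\in I_P,\qquad f=\prod_i x_{z_i}-\prod_i x_{u_i}.$$

Give the value $0$ to the vertices on $\Gamma$ and to $(2,2)$, $(2,3)$, $(12,2)$, $(12,3)$ and $u_1=(0,1)$. Give all other vertices the value $1$.

An inner rectangle reaching $x=0$ has its right side zero, and one reaching $x=14$ has its left side zero. In every other inner rectangle the values are constant along horizontal edges. So all inner minors vanish at this point, while $f$ takes the value $1$. Thus $f\notin I_P$. Since also $x_{v_1}\notin I_P$, the ideal is not prime.

### There is no zig-zag walk

Suppose a walk satisfies (Z1), (Z2) and (Z3′). Consider the closed path $v_1v_2\cdots v_\ell v_1$. By (Z1), the rectangles $I_i$ and $I_{i+1}$ occupy opposite quadrants at $v_{i+1}$. So the path never reverses direction, and each $v_i$ is a *contact*, meaning a common vertex of two diagonally adjacent cells of $P$. The contacts are:

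| $y$ | $x$ |
|---|---|
| 4 | 1, 2, 5, 9, 12, 13 |
| 3 | 1, 6, 7, 8, 13 |
| 2 | 1, 5, 6, 9, 13 |
| 1 | 1, 2, 3, 4, 6, 7, 8, 10, 11, 12, 13 |

*Turns.* Suppose the path turns at $v_{i+1}$. Choose local coordinates in which it arrives at the origin from the west and leaves to the north. Then $I_i=[-a,0]\times[-b,0]$ and $I_{i+1}=[0,c]\times[0,d]$. The *outer block* $[0,c]\times[-b,0]$ is not inner, since otherwise $z_i=(0,-b)$ and $z_{i+1}=(c,d)$ would violate (Z3′).

*There is no horizontal step at height 2.* If $(5,2)$ were some $v_i$, one of its two rectangles would lie in $[3,5]\times[1,2]$. A neighbour of $v_i$ on the path would then be $(3,2)$, $(4,2)$ or $(5,1)$, and none of these is a contact. The same argument with $[9,11]\times[1,2]$ excludes $(9,2)$. The other three contacts at height 2 lie on different lines.

*There is no horizontal step at height 3.* A maximal horizontal run at this height would have its left end at $(a,3)$ with $a\in\{6,7\}$. The adjoining vertical step lies below this point, as there is no contact above it. The rectangle to the southwest lies in $x\ge5$, and the rectangle to the northeast has height one. So the outer block lies in $[5,a]\times[3,4]$ and is inner, a contradiction.

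Hence each maximal vertical run joins a contact at height 1 to a contact at height 4, and has $x\in\{1,2,12,13\}$. At $x=2$ and $x=12$ the edge from height 2 to height 3 is missing. So the path goes around $\Gamma$. Its step covering $[6,7]\times\{4\}$ must use the rectangle $[5,9]\times[3,4]$.

*Clockwise case.* This step has $z=(9,3)$. The westward step covering $[9,10]\times\{1\}$ uses a rectangle inside $[8,11]\times[1,2]$. It ends at $(8,1)$, so it has $z=(8,2)$. This violates (Z3′).

*Counterclockwise case.* The top step has $z=(5,3)$. The eastward step covering $[4,5]\times\{1\}$ uses a rectangle inside $[3,7]\times[1,2]$. It ends at $(6,1)$ or $(7,1)$, so it has $z=(6,2)$ or $z=(7,2)$. This again violates (Z3′).

Theorem A is proved. ∎

## 4. Thickening

Our remaining constructions glue shapes at corners. The following operation converts the result into a polyomino.

For a collection $Q$, define $Q^\sharp$ by replacing each cell $(i,j)$ with the three cells $(2i,j)$, $(2i+1,j)$, $(2i+2,j)$. This widens each vertical line of $Q$ into a strip of cells. If $Q$ is weakly connected, then $Q^\sharp$ is a polyomino. Each vertex $p=(i,j)$ of $Q$ has two copies $(2i+\epsilon,j)$, with *label* $\epsilon\in\{0,1\}$. We denote their variables by $x_{p,\epsilon}$.

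Write $K[Q]_U$ for the ring obtained by inverting the variables indexed by $U\subset V(Q)$.

**Lemma 1.**

1. $I_{Q^\sharp}$ is prime if and only if $I_Q$ is prime.
2. If $U$ meets every vertical line of $Q$, then inverting both copies of $U$ in $K[Q^\sharp]$ gives a Laurent polynomial ring over $K[Q]_U$.

*Proof.* The inner minors of $Q^\sharp$ are of two kinds:

- the binomials $x_{p,0}x_{p',1}-x_{p,1}x_{p',0}$, with $p,p'$ on the same vertical line of $Q$;
- the inner minors of $Q$, with one label chosen for each vertical side of the rectangle.

(1) The map $x_p\mapsto x_{p,0}$ embeds $K[Q]$ in $K[Q^\sharp]$, because forgetting labels is a left inverse. For the converse, let $v(p)$ be the vertical line through $p$, and consider
$$K[Q^\sharp]\to K[Q][s_{v,0},s_{v,1}:v\text{ a vertical line}],\qquad x_{p,\epsilon}\mapsto x_ps_{v(p),\epsilon}.$$
It suffices to show that this map is injective.

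Suppose two monomials have the same image. Their unlabelled versions are connected by moves, and these lift to moves of the second kind. So we may assume that the unlabelled versions are equal. On each vertical line the two monomials have the same number of factors with each label. They are therefore connected by moves of the first kind.

(2) Choose $p_v\in U$ on each vertical line $v$, and put $r_v=x_{p_v,1}/x_{p_v,0}$. The relations of the first kind become $x_{p,1}=r_{v(p)}x_{p,0}$. After this substitution, those of the second kind are unit multiples of the relations of $Q$. The ring is $K[Q]_U[r_v^{\pm1}]$. ∎

**Example 2 (height less than the number of cells).** Let $Q$ be the following collection of 14 cells.

```
5   .  .  .  #  #  .
4   .  .  #  #  .  #
3   .  .  #  .  #  .
2   .  #  .  #  .  .
1   #  .  #  #  .  .
0   .  #  #  .  .  .
    0  1  2  3  4  5
```

Every inner rectangle has a side contained in the 13-element set
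$$Z=(\{1,2,3\}\times\{1,2\})\cup\{(3,3)\}\cup(\{3,4,5\}\times\{4,5\}).$$
So $I_Q\subset(x_p:p\in Z)$. There are 31 vertices, and $U=V(Q)\setminus Z$ meets all 7 vertical lines. Thus $\dim K[Q]_U\ge18$, and the proof of Lemma 1(2) gives $\dim K[Q^\sharp]\ge25$. The polyomino $Q^\sharp$ has 62 vertices and 38 cells, so
$$\operatorname{ht}I_{Q^\sharp}\le37<38.$$

For any $P$, the linear coefficient of the $h$-polynomial is $\operatorname{ht}I_P$, whereas $\tilde r_1=|P|$. Hence $Q^\sharp$ refutes the extended switching rook conjecture.

## 5. Networks

We use five kinds of convex polyominoes, called *pieces*. Each has some distinguished convex corners, called *ports*.

- A **link** is a rectangle. Its ports are two adjacent corners.
- A **fork** is the square $[0,10]^2$ with three corners as ports. The middle one is the *trunk* and the other two are the *branches*.
- A **crossing** is $([-3,3]\times[0,1])\cup([0,1]\times[-3,3])$, with ports $(\pm3,0)$ and $(0,\pm3)$.

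The last two kinds share the shape
$$E=([0,29]\times[0,10])\cup([10,30]\times[10,20])\cup([20,30]\times[20,30])\cup([29,30]\times[30,40]).$$
Among its convex corners are
$$p_0=(0,10),\quad p_1=(10,20),\quad p_2=(20,30),\quad p_3=(30,10),\quad p_4=(30,40).$$

- A **copier** is $E$ with ports $p_0,p_1,p_2$.
- An **excluder** is $E$ with ports $p_1,p_2,p_3,p_4$.

We put $Z_0=\{(x,y)\in V(E):x\le29,\ y\ge10\}$.

A *network* $Q$ is a union of translates of pieces that meet only in common ports. Such a common port is a *joint*. Exactly two pieces meet there, in opposite quadrants. Since different pieces share no edge, each inner rectangle lies in a single piece. Therefore, if there are $g$ joints,
$$K[Q]=\Big(\bigotimes_{C}K[C]\Big)\Big/(\ell_1,\dots,\ell_g),\tag{1}$$
where $C$ runs over the pieces and $\ell_k$ is the difference of the two variables at the $k$th joint.

Call forks, copiers and excluders *nodes*. A *wire* is a chain of links and crossings that joins two ports of nodes and goes straight through each crossing.

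**Lemma 3.** Given a list of nodes and disjoint pairs of their ports, one can construct in polynomial time a network consisting of these nodes and one wire for each pair. Every wire contains a link, and all ports of links and crossings are joints.

*Proof.* Place the nodes well apart in a row, with all ports in $10\mathbb Z^2$. Join paired ports by paths in the square grid on $10\mathbb Z^2$. We require the paths to leave the ports horizontally, to stay away from the nodes otherwise, and to meet only in transversal crossings. To achieve this, lead the ports of each node by fixed disjoint paths to points above it, and then give each pair its own horizontal track. The total length is polynomial.

Put a crossing piece at each intersection, and delete the parts of the paths inside it. Every remaining straight segment has length at least 4.

Along each segment lay one or two links of thickness one, with their ports on the segment. The side on which the link lies is prescribed at each end. At a bend it is the outer side. At a port it is the side that puts the link in the quadrant opposite to the piece. If the two prescriptions agree, use one link. Otherwise use two, changing sides at a lattice point nearest the midpoint. The pieces then meet exactly at the intended joints. ∎

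The construction works for any system of paths with the stated properties. In particular, we may add detours that create extra crossings.

## 6. Universality

### The pieces after localization

*Mark* the following vertices:

- in a link, the side joining the ports;
- in a fork, the two sides through the trunk;
- in a crossing, the lines $x=0$ and $y=0$;
- in a copier, the set $Z_0$.

In these pieces all ports are marked.

**Lemma 4.** Inverting the unmarked variables of a piece gives the following ring, where $L$ denotes a Laurent polynomial ring over $K$.

| Piece | Ring | Port variables, up to monomials of $L$ |
|---|---|---|
| link | $L[t]$ | $t,t$ |
| fork | $L[s,t]$ | $s,t$ at the branches, $st$ at the trunk |
| crossing | $L[s,t]$ | $s,s$ on one line, $t,t$ on the other |
| copier | $L[t]$ | $t,t,t$ |

For a link, the port variables can be taken to be exactly $t$ and $qt$, where $q$ is one of the Laurent variables of $L$.

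*Proof.* By (F2), write $x_{ij}=\sigma_i\tau_j$. The unmarked variables and their inverses generate the group algebra $L$ of a free abelian group.

In the first three cases, each marked line has an adjacent parallel line of the same extent that is not one of the marked lines. For a marked line $x=i$ with such a neighbour $x=i'$, use the coordinate $\sigma_i/\sigma_{i'}$. Treat horizontal marked lines in the same way. These coordinates belong to the localized ring and are algebraically independent over $L$. Each variable is a monomial of $L$ times the coordinates of the marked lines through it. This gives the first three rows.

For a horizontal link with ports at $x=i$ and $x=i'$, a system of Laurent variables for $L$ consists of one unmarked $x_{ij}$, the ratios $\sigma_k/\sigma_i$ for $k\neq i$, and the ratios $\tau_l/\tau_j$ for the other unmarked horizontal lines. It includes $q=\sigma_{i'}/\sigma_i$. Vertical links are symmetric.

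For a copier, put $t=(\sigma_{30}\tau_0)^{-1}$. Then
$$x_{ij}=x_{i,0}\,x_{30,j}\,t\qquad\text{for all }(i,j)\in Z_0,$$
and the first two factors are unmarked. So the localized ring is generated by $t$ over $L$. Give $\sigma_{30}$ weight $-1$, give $\tau_j$ weight $1$ for $j\ge10$, and give the other parameters weight $0$. Then $L$ has weight $0$ and $t$ has weight $1$. Hence $t$ is transcendental over $L$. ∎

### Proof of Theorem C

For each $t_j$, take a chain of at least two copiers, each wired to the next. Their remaining ports are the *outputs* for $t_j$. A long chain supplies as many outputs as needed, and some may stay unused.

For each of the $2m$ monomials $t^{a_i},t^{b_i}$, build a binary tree of forks. Wiring two outputs to the branches of a fork makes its trunk an output for their product. Finally, for each $i$, join the output for $t^{a_i}$ to the output for $t^{b_i}$ by a *closing wire*.

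Lemma 3 gives a network $Q$. By adding crossings we make it weakly connected. Let $U$ be its set of unmarked vertices.

By (1) and Lemma 4, $K[Q]_U$ is a polynomial ring over a Laurent polynomial ring $L'$, modulo one equation for each joint. Call the coordinate of the first copier in the $j$th chain $t_j$. Process the joints in the order of the construction, following each wire from its source. The two coordinates of a crossing are treated separately.

Except at the last joint of a closing wire, each equation expresses a new coordinate as a monomial of $L'$ times a monomial in earlier coordinates. Eliminating these coordinates leaves
$$K[Q]_U\cong L'[t_1,\dots,t_n]\big/\big(t^{a_i}-\lambda_it^{b_i}:1\le i\le m\big),$$
where the $\lambda_i$ are monomials of $L'$.

Choose a link on the $i$th closing wire. Its Laurent variable $q$ occurs in $\lambda_i$ with exponent $\pm1$, and it occurs in no other $\lambda_k$. So $\lambda_1,\dots,\lambda_m$ are part of a system of Laurent variables for $L'$. Thus $K[Q]_U$ is a Laurent polynomial ring over $R$.

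It remains to see that $U$ meets every vertical line of $Q$. Every vertical line of a copier contains an unmarked vertex. In the other pieces, a completely marked vertical line ends in joints, and a line of $Q$ always continues through a joint. So a completely marked vertical line of $Q$ would have no top end, which is impossible.

By Lemma 1(2), the polyomino $P=Q^\sharp$ has the required properties. ∎

**Corollary 5.** Let $N\ge2$. Each of the following occurs for some polyomino $P$.

1. $K[P]$ has an element $f$ with $f^N=0$ and $f^{N-1}\ne0$.
2. $\operatorname{ht}I_P\le|P|-N$ and $\dim K[P]-\operatorname{depth}K[P]\ge N$.
3. An open subscheme of $\operatorname{Spec}K[P]$ is the product of $\operatorname{Spec}K[t_1,\dots,t_n]/J$ with a nonempty smooth variety, where $J$ is any prescribed proper monomial ideal. In particular, $I_P$ can have embedded primes.

*Proof.* (1) Use the equation $t^N=qt^N$. The element $(1-q)t$ has nilpotency index $N$ in the localization. Multiplying by a high power of the inverted variables gives such an element of $K[P]$.

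(2) Use the equations $t=q_it$ for $1\le i\le N+1$. Then $\operatorname{Spec}R$ has two components: $\{q_1=\dots=q_{N+1}=1\}$, of dimension $1$, and $\{t=0\}$, of dimension $N+1$. The torus lies over the first. Hence $\dim K[P]\ge d(P)+N$. The closure of the torus is a component of dimension $d(P)$, so the depth is at most $d(P)$.

(3) Use the equations $t^{a_i}=q_it^{a_i}$ for the generators $t^{a_i}$ of $J$, and invert all $1-q_i$. ∎

## 7. Primality is coNP-hard

### Orbits of the pieces

For a piece $C$, the affine toric variety $\operatorname{Spec}K[C]$ is a union of torus orbits, indexed by the faces of the cone spanned by the exponent vectors of the $\sigma_i\tau_j$. An orbit is determined by its *zero set* $Z\subset V(C)$, the set of variables vanishing on it.

The edge vectors of a bipartite graph have rank equal to the number of vertices minus the number of components. So the orbit has codimension
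$$c(Z)=\#\{\text{components of }G(C)-Z\}-1,\tag{2}$$
where $G(C)-Z$ is obtained by deleting the edges $Z$.

Identify the sets $X,Y$ of vertical and horizontal lines of $C$ with their coordinates, so that $V(C)\subset X\times Y$.

**Lemma 6.** If $c(Z)=1$, then either $Z$ is the vertex set of a line, or
$$Z=\{(i,j)\in V(C):i\notin X',\ j\notin Y'\},$$
where $X'\times Y'\subset X\times Y$ is a maximal nonempty product set disjoint from $V(C)$.

*Proof.* Let $X_1\sqcup Y_1$ and $X_2\sqcup Y_2$ be the two components of $G(C)-Z$. A supporting functional of the face has the form $\alpha_i+\beta_j$. It is positive on $Z$ and zero on the rest of $V(C)$. So there are constants $\gamma_k$ with $\alpha=\gamma_k$ on $X_k$ and $\beta=-\gamma_k$ on $Y_k$. We may assume $\gamma_1>\gamma_2$. Then $X_2\times Y_1$ misses $V(C)$, and $Z=V(C)\cap(X_1\times Y_2)$.

If $X_2$ or $Y_1$ is empty, one component is a single line and $Z$ is its vertex set. Otherwise, by connectedness, each element of $X_1$ has a neighbour in $Y_1$, and each element of $Y_2$ has a neighbour in $X_2$. This says that $X_2\times Y_1$ is maximal. ∎

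Call a set of ports of a piece *legal* if it is empty or is one of the following:

- for a link, both ports;
- for a fork, the trunk and exactly one branch;
- for a crossing, one opposite pair or all four ports;
- for an excluder, $\{p_1,p_2\}$ or $\{p_3,p_4\}$.

**Lemma 7.** Let $C$ be a link, fork, crossing or excluder, and let $z(Z)$ be the number of ports in a zero set $Z$. Then $z(Z)\le2c(Z)$. The sets of ports that occur in cases of equality are exactly the legal sets.

*Proof.* We have $c(Z)=0$ only for $Z=\emptyset$, and there are at most four ports. So it suffices to examine the cases $c=1$, $z\ge2$ and $c=2$, $z=4$. A face of codimension two is the intersection of two facets, so its zero set is the union of their zero sets.

For a rectangle, the zero sets with $c=1$ are exactly the lines. This settles links and forks.

For a crossing, the only candidate in Lemma 6 other than a line is $\{0,1\}^2$, which contains no port. The only lines containing two ports are $x=0$ and $y=0$. Each is a zero set with $c=1$, and their union has $c=2$.

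For an excluder, the maximal product sets in Lemma 6 are
$$\{30\}\times[0,9],\quad[0,9]\times[11,40],\quad[0,19]\times[21,40],\quad[0,28]\times[31,40].$$
The first gives $Z_0$, which contains exactly the ports $p_1,p_2$. Each of the others gives a set containing only the port $p_3$. The only line containing two ports is $x=30$, which contains $p_3,p_4$.

Both $Z_0$ and the line $x=30$ are zero sets with $c=1$. For $Z_0$, a supporting functional is the weight in the proof of Lemma 4. But deleting their union from $G(E)$ isolates every horizontal line with $y\ge10$. By (2), the union has $c>2$. So $c=2$, $z=4$ does not occur. ∎

### A primality criterion for networks

The following dimension count is in the spirit of Fischer and Shapiro's work on binomial complete intersections [FS].

**Proposition 8.** Let $Q$ be a network without copiers in which every port is a joint. Then $I_Q$ fails to be prime if and only if some nonempty set of joints is legal at every piece.

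*Proof.* The ring $A=\bigotimes_C K[C]$ is Cohen–Macaulay of dimension $D=\sum_C d(C)$. Also $d(Q)=D-g$, where $g$ is the number of joints.

By (1), $\operatorname{Spec}K[Q]$ is a finite union of strata. A stratum is specified by an orbit $O_C$, with zero set $Z_C$, for each piece, such that at each joint both variables vanish or neither does. If $z$ joints vanish, then $2z=\sum_Cz(Z_C)$.

The stratum is the subgroup of the torus $\prod_C O_C$ on which $g-z$ characters equal $1$. These characters are the ratios of the two variables at the nonvanishing joints.

For the dense orbits, the stratum has dimension $D-g$ by (F1). So all $g$ characters are linearly independent. The character lattice of any orbit is the sublattice spanned by its nonvanishing variables. Hence the $g-z$ characters are independent for every stratum, and the stratum has dimension
$$D-\sum_Cc(Z_C)-(g-z)=d(Q)-\sum_C\Big(c(Z_C)-\tfrac12z(Z_C)\Big).\tag{3}$$

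Suppose there is a nonempty legal set of joints. By Lemma 7 and (3), some stratum outside the torus has dimension $d(Q)$. Then $\operatorname{Spec}K[Q]$ is reducible.

Suppose there is none. By Lemma 7 and (3), every stratum outside the torus has dimension less than $d(Q)$. So $\dim K[Q]=D-g$, and the linear forms $\ell_1,\dots,\ell_g$ form a regular sequence on $A$. Thus $K[Q]$ is Cohen–Macaulay, and all its associated primes have dimension $d(Q)$. None of them can contain a variable. Therefore $K[Q]$ embeds in its localization at all the variables, which is a domain by (F1). ∎

In a legal set, the joints along a wire are all present or all absent. Call the wire *on* or *off* accordingly. Crossings impose no further condition.

### Proof of Theorem B

We reduce from 3-SAT, following the classical reduction to paths with forbidden pairs [GMO]. Take a formula with $m$ clauses of three literals each.

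Arrange the clauses cyclically, with one *connecting wire* between consecutive clauses. For each clause, use two forks to split the incoming wire into three *routes*, one for each literal. Use two more forks to merge these routes into the outgoing wire. The trunk of each fork faces the nearer connecting wire.

For each pair of occurrences of complementary literals, insert an excluder. Pass one of the two routes through its ports $p_1,p_2$, and the other through $p_3,p_4$.

Lemma 3 builds this network $Q$ in polynomial time. It is weakly connected, and every port is a joint.

At a fork, legality says that the $0/1$ value of the trunk is the sum of the values of the branches. So in a nonempty legal set all connecting wires are on, and exactly one route is on in each clause. The excluders impose precisely the condition that no two chosen literals are complementary. Such a choice exists if and only if the formula is satisfiable.

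By Proposition 8 and Lemma 1(1), the ideal of the polyomino $Q^\sharp$ is prime if and only if the formula is unsatisfiable. Since $|Q^\sharp|\le3|Q|$, the reduction is polynomial. ∎

**Corollary 9.** There is a polyomino $P$ for which $K[P]$ is a domain but is not normal.

*Proof.* Take two forks. Wire the two branches of each fork to each other, and wire the trunks together. The resulting network $Q$ has no nonempty legal set, so $P=Q^\sharp$ has a prime ideal.

The elimination in §6 shows that a localization of $K[P]$ is a Laurent polynomial ring over $K[s,t,q^{\pm1}]/(s^2-qt^2)$. The fraction $s/t$ is integral over this ring and does not belong to it. ∎

## 8. The switching rook theorem

For a connected bipartite graph $G$, let $h_G(t)$ be the $h$-polynomial of its edge ring. This is also the $h^*$-polynomial of its root polytope, since that polytope has a unimodular triangulation.

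Let $A$ be one of the two colour classes, and write $N(J)$ for the set of neighbours of $J\subset A$. A *hypertree on $A$* is a function $f:A\to\mathbb N$ such that
$$\sum_{a\in J}f(a)\le|N(J)|-1\quad\text{for all nonempty }J\subset A,$$
with equality for $J=A$ [K]. We use two published theorems.

**Kálmán–Postnikov [KP].** For either colour class $A$ and any total order on it,
$$h_G(t)=\sum_f t^{\iota(f)}.$$
The sum is over the hypertrees on $A$, and $\iota(f)$ counts the $a\in A$ such that $f-e_a+e_{a'}$ is a hypertree for some $a'<a$. In particular, $h_G$ is determined by the set of hypertrees on either colour class.

**Ohsugi–Tsuchiya [OT, §3].** Let $B$ be a bipartite graph. Form $\widehat B$ by adding one vertex to each colour class and joining it to every vertex of the other class, including the other new vertex. Then the coefficient of $t^k$ in $h_{\widehat B}(t)$ is the number of distinct vertex sets of $k$-edge matchings of $B$.

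We connect these results to polyominoes by applying the next lemma twice.

**Lemma 10.** Let $T$ be a finite tree, and let $(T_a)_{a\in A}$ be subtrees whose union is $T$. Define two bipartite graphs:

- $G$ on $A\sqcup V(T)$, with $a$ adjacent to the vertices of $T_a$;
- $G'$ on $A\sqcup(E(T)\cup\{*\})$, with $a$ adjacent to the edges of $T_a$ and to $*$.

Then $h_G=h_{G'}$.

*Proof.* Both graphs are connected. For nonempty $J\subset A$, let $v(J)$ and $e(J)$ count the vertices and edges of the forest $\bigcup_{a\in J}T_a$. The hypertree inequalities on $A$ are
$$\sum_{a\in J}f(a)\le v(J)-1\ \text{ for }G,\qquad\sum_{a\in J}f(a)\le e(J)\ \text{ for }G'.$$
We have $e(J)\le v(J)-1$, with equality when the forest is connected, and in particular for $J=A$. So the second system implies the first.

Conversely, partition $J$ according to the components of its forest. Adding the inequalities of the first system for these parts gives the inequality of the second system for $J$. So $G$ and $G'$ have the same hypertrees on $A$. ∎

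### Proof of Theorem D

Let $\mathcal H$ and $\mathcal V$ be the sets of horizontal and vertical lines of $P$. Let $\mathcal R$ and $\mathcal C$ be its sets of rows and columns.

**Step 1: two trees.** Let $T$ be the graph with vertex set $\mathcal V$ and edge set $\mathcal C$, where a column joins the lines containing its left and right sides. It is connected because $P$ is.

Let $e_h$ and $e_v$ count the horizontal and vertical unit edges of $P$. Then
$$|\mathcal V|=|V(P)|-e_v,\qquad|\mathcal C|=e_h-|P|.$$
As $P$ is simple, Euler's formula gives $|V(P)|-e_h-e_v+|P|=1$. So $|\mathcal V|-|\mathcal C|=1$, and $T$ is a tree. In the same way there is a tree $T'$ with vertex set $\mathcal H$ and edge set $\mathcal R$.

**Step 2: replace vertical lines by columns.** The vertical lines meeting a horizontal line $h$ form a path in $T$. The edges of this path are the columns that contain a unit edge of $h$. These paths cover $T$.

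By Lemma 10, $h_{G(P)}=h_{G_1}$. Here $G_1$ has colour classes $\mathcal H$ and $\mathcal C\cup\{*\}$, and each $h$ is adjacent to these columns and to $*$.

**Step 3: replace horizontal lines by rows.** View $G_1$ from its other colour class. The neighbours of a column form a path in $T'$, whose edges are the rows sharing a cell with that column. The neighbours of $*$ are all the vertices of $T'$.

Apply Lemma 10 with $A=\mathcal C\cup\{*\}$. The resulting graph is exactly $\widehat B$, where $B$ is the graph on $\mathcal C\sqcup\mathcal R$ that joins a column and a row when they share a cell. Thus $h_{G(P)}=h_{\widehat B}$.

Matchings of $B$ are rook placements. By (F2) and the theorem of Ohsugi and Tsuchiya, the $h$-polynomial of $K[P]$ therefore counts rook placements by size, two being identified when they occupy the same rows and columns.

**Step 4: this identification is switching equivalence.** A switch of rooks preserves the occupied rows and columns.

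For the converse, dilate $P$ by the factor 2 to get a simple polyomino $2P$. The centres of the cells of $P$ become the vertices of $2P$ with both coordinates odd. The rows and columns of $P$ correspond to the lines of $2P$ through these vertices. So a rook placement gives a monomial of $K[2P]$.

By (F2), two placements occupying the same rows and columns give equal elements of $K[2P]$. Their monomials are therefore connected by moves. A move between two such vertices uses an inner rectangle of $2P$ whose corners are centres. The corresponding rectangle of cells lies in $P$, so the move is a switch of rooks. Hence the two placements are switching equivalent.

This proves that the $h$-polynomial is $\tilde r_P$. By (F1) and (F2), $K[P]$ is a Cohen–Macaulay domain of dimension $d(P)$, which gives the Hilbert series. Its regularity is the degree of its $h$-polynomial. By Stanley's theorem [S], a graded Cohen–Macaulay domain is Gorenstein if and only if its $h$-polynomial is palindromic. ∎

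By the reduction to connected components in [CJN, §2], the equality of the $h$-polynomial with $\tilde r_P$ extends to all simple collections of cells.
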